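\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\De{\Delta}
\def\La{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
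\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Pimsner algebras of piecewise conjugate systems]{Pimsner algebras associated with piecewise conjugate classical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piecewise conjugate classical systems are known to have the same KMS states.
We prove that their Toeplitz-Pimsner algebras and their Cuntz-Pimsner algebras can nevertheless fail to be $*$-isomorphic, or even Morita equivalent, and that for $d$ maps in dimension at most $n$ this happens exactly when $d \geq 4$ and $n \geq 2$.
In dimension three the Cuntz-Pimsner algebras can be Kirchberg algebras with a unique KMS state and different K-groups.
We also identify the equivalence relation that the KMS states do classify.
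\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle the isomorphism problem for the Pimsner algebras of piecewise conjugate systems.
A classical system $(X,\si)$ consists of $d$ continuous self-maps of a compact space, and it gives rise to a Toeplitz-Pimsner algebra $\T(X,\si)$ and a Cuntz-Pimsner algebra $\O(X,\si)$.
Following Davidson and Katsoulis \cite{DavKat11}, two systems are piecewise conjugate when, up to a homeomorphism, they agree locally after a permutation of the maps.
Kakariadis \cite{Kak15} parametrized the KMS states of both algebras and deduced that piecewise conjugate systems have the same KMS states.
He left open whether the algebras themselves are $*$-isomorphic.

The answer is affirmative when $d \leq 3$ or $\dim X \leq 1$, because in these cases piecewise conjugacy implies unitary equivalence of the C*-correspondences \cite{DavKat11, KakKat14}.
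Davidson and Katsoulis conjectured that piecewise conjugate systems always have isomorphic tensor algebras.
Bilich \cite{Bil25} disproved their conjecture with four maps on a two-dimensional space, and his is the closest work to ours.
Combined with the reconstruction theorem of Frausino, Ng and Sims \cite{FNS22}, it shows that there may be no $*$-isomorphism of the Toeplitz-Pimsner algebras that preserves both $C(X)$ and the gauge action.
This does not decide the problem of \cite{Kak15}, since the C*-algebras alone remember much less than the tensor algebra.
For example, a homeomorphism and its inverse have the same crossed product although they need not be conjugate \cite{HoaPar66}.

We show that for every $d \geq 4$:
(a) there are piecewise conjugate systems on a two-dimensional polyhedron for which neither the Toeplitz-Pimsner algebras nor the Cuntz-Pimsner algebras are Morita equivalent (Theorem \ref{T: dim 2});
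(b) there are such systems on a connected three-dimensional polyhedron whose Cuntz-Pimsner algebras are simple and purely infinite, have exactly one KMS state, and have non-isomorphic K-theory (Theorem \ref{T: dim 3}).
By (a), piecewise conjugacy determines the Pimsner algebras in multiplicity $d$ and dimension at most $n$ if and only if $d \leq 3$ or $n \leq 1$ (Corollary \ref{C: range}).
The dimension in (b) is the least possible among polyhedra, and the difference in K-theory can never be seen rationally (Proposition \ref{P: same K}).

We also sharpen the invariance result \cite[Corollary 4.3]{Kak15} to a characterization.
Two systems have the same KMS states if and only if at each single point they agree up to a permutation, and it suffices to compare the restrictions to $C(X)$ at one inverse temperature $\be > \log d$ (Theorem \ref{T: KMS}).
This is a short consequence of the parametrizations in \cite{Kak15, LacNes04}.
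See \cite{Kak20} for their later development, and \cite{BLRS20, FNS22} for the use of KMS states in reconstruction problems.

Our starting point is the simplex spanned by the permutations, which was introduced in \cite{DavKat11}.
Its skeleta and the partitions attached to its faces are also the setting of \cite{Bil25}, and the discovery that there is an obstruction for four maps belongs to that paper.
What we add is a way to make an obstruction visible to the C*-algebras.
We prove a version modulo $4$ (Lemma \ref{L: signs}) and convert it into a second Chern class.
This produces maps $a_1, \dots, a_4$ and $b_1, \dots, b_4$ that agree locally up to order, although $\sum_i a_i^* \neq \sum_i b_i^*$ in K-theory (Proposition \ref{P: chern}).
Sums of this kind are what enters Pimsner's exact sequence.
No result of \cite{Bil25} is used in the proofs.

\section{Preliminaries}

\subsection{Classical systems}

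Spaces that carry a system are compact and metrizable, dimension means covering dimension, and polyhedra are compact.
A \emph{system $(X,\si)$ of multiplicity $d$} consists of continuous maps $\si_1, \dots, \si_d \colon X \to X$.
The algebra $\T(X,\si)$ is the universal C*-algebra generated by a unital copy of $C(X)$ and isometries $V_1, \dots, V_d$ with orthogonal ranges such that $f V_i = V_i (f \circ \si_i)$.
For a word $w = i_1 \dots i_m \in \bF_+^d$ we put $V_w = V_{i_1} \cdots V_{i_m}$ and $\si_w = \si_{i_1} \circ \dots \circ \si_{i_m}$, so that $f V_w = V_w (f \circ \si_w)$.
The monomials $V_\mu f V_\nu^*$ span a dense subspace, and the projection $P = 1 - \sum_i V_i V_i^*$ commutes with $C(X)$.

Let $J_\si$ be the ideal of the functions that vanish off $\bigcup_i \si_i(X)$.
Then $\O(X,\si)$ is the quotient of $\T(X,\si)$ by the ideal generated by $J_\si P$, and $S_w$ denotes the image of $V_w$.
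It is separable and nuclear and satisfies the UCT \cite[Sections 7 and 8]{Kat04}.
As all our algebras are separable, Morita equivalence is the same as $*$-isomorphism after tensoring with the compact operators $\K$.

We call $(X,\si)$ \emph{surjective} if $\bigcup_i \si_i(X) = X$; these are the systems called injective in \cite{Kak15}.
In this case $\O(X,\si)$ is obtained by adding the relation $\sum_i S_i S_i^* = 1$.
For surjective systems the universal property gives
\begin{equation}\label{E: univ}
\begin{aligned}
\O(X,\si) \otimes C(Z) & \cong \O(X \times Z, \si \times \id), \\
\O(X,\si) / \I_F & \cong \O(F,\si|_F).
\end{aligned}
\end{equation}
Here $Z$ is compact, $F \subseteq X$ is closed with $\bigcup_i \si_i(F) = F$, and $\I_F$ is the ideal generated by $C_0(X \setminus F)$.
It is the closed span of the $S_\mu f S_\nu^*$ with $f|_F = 0$.

Let $(X,\si)$ and $(X,\rho)$ have multiplicity $d$.
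We say that they are
\begin{enumerate}
\item \emph{unitarily equivalent}, if a unitary in $M_d(C(X))$ intertwines $\diag(f \circ \si_i)$ and $\diag(f \circ \rho_i)$ for all $f \in C(X)$;
\item \emph{piecewise conjugate}, if every point has a neighborhood on which $\rho_{g(i)} = \si_i$ for all $i$, for some permutation $g \in \fS_d$;
\item \emph{pointwise conjugate}, if $\sum_i \de_{\si_i(x)} = \sum_i \de_{\rho_i(x)}$ for all $x \in X$.
\end{enumerate}
The same terms apply when the condition holds after the two spaces are identified by a homeomorphism.
Each relation implies the next one, and unitarily equivalent systems have $*$-isomorphic Pimsner algebras \cite[Section 4]{Kak15}.

\subsection{KMS states}

All KMS states refer to the dynamics that fixes $C(X)$ and multiplies each $V_i$ by $e^{it}$.
Put $\La_\si f = \sum_i f \circ \si_i$ and
\[
\M_\be(\si) = \{ m \in \Prob(X) \mid m(\La_\si f) \leq e^\be m(f) \text{ for all } f \geq 0 \}.
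\]
For $\be > 0$, restriction to $C(X)$ is a bijection from the KMS$_\be$ states of $\T(X,\si)$ onto $\M_\be(\si)$ \cite[Theorem 2.1]{LacNes04}.
The state that corresponds to $m$ is
\begin{equation}\label{E: KMS}
\psi_m(V_\mu f V_\nu^*) = \de_{\mu,\nu} \, e^{-|\mu|\be} m(f).
\end{equation}
Since $\psi_m(V_\mu f P V_\nu^*) = \de_{\mu,\nu} e^{-|\mu|\be} m(f - e^{-\be} \La_\si f)$, this state factors through $\O(X,\si)$ exactly when
\begin{equation}\label{E: factor}
m(\La_\si f) = e^\be m(f) \quad \text{for all } f \in J_\si.
\end{equation}
For $\be > \log d$, the parametrization \cite[Theorem 3.3]{Kak15} says that the invertible operator
\begin{equation}\label{E: D}
D_\si \colon C(X)^* \to C(X)^*, \qquad D_\si(m) = (1 - d e^{-\be})^{-1} \, m \circ (1 - e^{-\be} \La_\si),
\end{equation}
maps $\M_\be(\si)$ onto $\Prob(X)$.

\subsection{K-theory}

We write $K^j(X;\bZ/4) = K_j(C(X) \otimes \O_5)$ for $j = 0,1$, and $K^*(X;\bZ/4)$ for the direct sum of the two groups.
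This is a $2$-periodic cohomology theory whose value on a point is $\bZ/4$ in even degrees and $0$ in odd degrees.
In particular it is finite on polyhedra.
The K\"unneth theorem \cite{Sch82} gives natural exact sequences
\begin{equation}\label{E: kunneth}
0 \to K_j(A)/4 K_j(A) \to K_j(A \otimes \O_5) \to \{x \in K_{j+1}(A) \mid 4x = 0\} \to 0,
\end{equation}
and we call the last map the Bockstein map.

Cohomology has integer coefficients unless others are indicated.
Let $X_0$ be a subpolyhedron of $X$.
Two vector bundles $E, E'$ on $X$ and an isomorphism between them over $X_0$ define a difference class in $K^0(X,X_0) = \wt{K}^0(X/X_0)$ that lifts $[E] - [E']$ \cite{Ati67}.
Its Chern classes lie in $H^*(X,X_0)$, and they are natural for maps of pairs.

\section{Invariants of Pimsner algebras}

\subsection{The KMS states}

We first determine how much of a system its KMS states record.

\begin{theorem}\label{T: KMS}
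For two systems $(X,\si)$ and $(X,\rho)$ of multiplicity $d$ the following are equivalent:
\begin{enumerate}
\item $\sum_i \de_{\si_i(x)} = \sum_i \de_{\rho_i(x)}$ for all $x \in X$;
\item for every $\be > 0$, the same measures define through \eqref{E: KMS} the KMS$_\be$ states of $\T(X,\si)$ and of $\T(X,\rho)$, and likewise for $\O(X,\si)$ and $\O(X,\rho)$;
\item $\M_\be(\si) = \M_\be(\rho)$ for some $\be > \log d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) gives $\La_\si = \La_\rho$ and $J_\si = J_\rho$, hence (ii) by \eqref{E: KMS} and \eqref{E: factor}.
Clearly (ii) implies (iii).

Assume (iii).
By \eqref{E: D} the linear map $\Theta = D_\rho D_\si^{-1}$ restricts to a bijection of $\Prob(X)$, so it preserves extreme points.
Write $\Theta(\de_x) = \de_{\phi(x)}$.
Evaluating $D_\rho = \Theta D_\si$ at $\de_x$ yields
\[
\de_x - e^{-\be} \sum_i \de_{\rho_i(x)} = \de_{\phi(x)} - e^{-\be} \sum_i \de_{\phi(\si_i(x))}.
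\]
The left side gives $x$ a mass of at least $1 - d e^{-\be} > 0$.
The right side can give positive mass only to $\phi(x)$.
Hence $\phi = \id$, and the equation becomes (i).
\end{proof}

\begin{remark}
Pointwise conjugacy is strictly weaker than piecewise conjugacy.
The systems $(x, -x)$ and $(|x|, -|x|)$ on $[-1,1]$ are pointwise conjugate, but only the first consists of locally injective maps.
\end{remark}

\subsection{The Toeplitz-Pimsner algebra}

The K-theory of $\T(X,\si)$ is that of $C(X)$ and does not depend on $\si$.
We will distinguish Toeplitz-Pimsner algebras through their quotients.
Say that $(X,\si)$ has \emph{property} (R) if for every non-empty open set $U$ there is an $x \in X$ such that $\si_w(x) \in U$ for infinitely many words $w$.
Such a system is surjective, because $\bigcup_i \si_i(X)$ is closed and dense.

\begin{proposition}\label{P: toeplitz}
If $(X,\si)$ has property \textup{(R)}, then the kernel of the quotient map $\T(X,\si) \to \O(X,\si)$ is the largest liminal ideal of $\T(X,\si)$.
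Consequently, if two systems with property \textup{(R)} have Morita equivalent Toeplitz-Pimsner algebras, then they have Morita equivalent Cuntz-Pimsner algebras.
\end{proposition}

\begin{proof}
The kernel $\I$ is the closed span of the $V_\mu f P V_\nu^*$.
It is $*$-isomorphic to $C(X) \otimes \K$, hence liminal.
For $x \in X$ let $\pi_x$ be the representation on $\ell^2(\bF_+^d)$ with
\[
\pi_x(f) e_w = f(\si_w(x)) e_w \quad \text{and} \quad \pi_x(V_i) e_w = e_{iw}.
\]
Then $\pi_x(\I) = \K$, so $\pi_x$ is irreducible.
Its restriction to any ideal is zero or irreducible.
Therefore every liminal ideal is contained in $\I' = \bigcap_x \pi_x^{-1}(\K)$.

The ideal $\I'$ is gauge invariant, because the gauge action is unitarily implemented in each $\pi_x$.
If $\I' \neq \I$, then the gauge invariant uniqueness theorem \cite[Theorem 6.4]{Kat04} shows that $\I'/\I$, and hence $\I'$, contains a non-zero $f \in C(X)$.
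Property (R) for the set $\{|f| > \|f\|/2\}$ provides an $x$ for which $\pi_x(f)$ is not compact, a contradiction.
Thus $\I' = \I$.
Finally, a Morita equivalence matches the largest liminal ideals, and so it passes to the quotients.
\end{proof}

\subsection{The Cuntz-Pimsner algebra}

Our invariant is the order of the group
\[
\Fix(X,\si) = \Big\{ \xi \in K^*(X;\bZ/4) \;\Big|\; \xi = \sum_{i=1}^d \si_i^* \xi \Big\}.
\]

\begin{proposition}\label{P: count}
If $(X,\si)$ is a surjective system on a polyhedron, then
\[
|\Fix(X,\si)| = |K_0(\O(X,\si) \otimes \O_5)|.
\]
This number depends only on the groups $K_0(\O(X,\si))$ and $K_1(\O(X,\si))$.
\end{proposition}

\begin{proof}
The algebra $\O(X,\si) \otimes \O_5$ is the Cuntz-Pimsner algebra of the induced system on $C(X) \otimes \O_5$.
Write $T_j$ for the map $1 - \sum_i \si_i^*$ on $K^j(X;\bZ/4)$.
The six-term sequence \cite{Pim97}, \cite[Theorem 8.6]{Kat04} gives
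\[
0 \to \operatorname{coker} T_0 \to K_0(\O(X,\si) \otimes \O_5) \to \ker T_1 \to 0.
\]
As $T_0$ is an endomorphism of a finite group, its kernel and cokernel have the same order.
This proves the formula, and the last assertion follows from \eqref{E: kunneth}.
\end{proof}

The next criterion will give simplicity.
Its proof combines Cuntz's argument for $\O_d$ \cite{Cun77} with Doeblin's argument for Markov chains.

\begin{proposition}\label{P: simple}
Let $d \geq 2$.
Suppose that for every non-empty open $U \subseteq X$ some $\si_w$ is a constant map with value in $U$.
Then $(X,\si)$ has property \textup{(R)}, and $\O(X,\si)$ is simple and purely infinite.
Moreover $\O(X,\si)$ has exactly one KMS state, which occurs at $\be = \log d$.
\end{proposition}

\begin{proof}
If $\si_w$ is constant then $\si_{ww'} = \si_w$ for all $w'$, which gives (R).

Let $a \in \O(X,\si)$ be positive and non-zero.
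For simplicity and pure infiniteness it suffices to find an isometry $T$ such that $T^* a T$ is invertible.
Let $\mathbb{E}$ be the faithful expectation defined by the gauge action, and scale $a$ so that $\|\mathbb{E}(a)\| = 1$.
Choose a selfadjoint finite sum $b = \sum S_\mu f_{\mu\nu} S_\nu^*$ with $\|a - b\| < 1/4$.
Since $S_\mu f S_\nu^* = \sum_i S_{\mu i} (f \circ \si_i) S_{\nu i}^*$, we may assume that $\min(|\mu|,|\nu|)$ has the same value $m$ in every term.
Then $\mathbb{E}(b)$ is the image of the matrix $[f_{\mu\nu}]_{|\mu| = |\nu| = m}$ under a unital embedding of $M_{d^m}(C(X))$, and it has a spectral value larger than $3/4$.
Hence there are an $x \in X$ and a unit vector $(v_\mu)_{|\mu| = m}$ with $\sum \ol{v_\mu} f_{\mu\nu}(x) v_\nu > 3/4$.
For the isometry $S = \sum v_\mu S_\mu$ we get
\[
S^* b S = f_0 + \sum_{1 \leq |\mu| \leq k} ( S_\mu f_\mu + \ol{f_\mu} S_\mu^* )
\]
for some $k \geq 1$ and some functions $f_\mu$, where $f_0$ is real and $f_0(x) > 3/4$.

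Choose $w$ such that $f_0 \circ \si_w$ is a constant $c > 3/4$.
Compressing by $S_w$ gives an expression of the same form, with $c$ in place of $f_0$.
For the word $u = 1^k 2$ we have $S_u^* S_\mu S_u = 0$ whenever $1 \leq |\mu| \leq k$, because the $(k+1)$-th letter of $\mu u$ is $1$.
Thus $T = S S_w S_u$ satisfies $T^* b T = c$, and so $T^* a T \geq 1/2$.

A KMS$_\be$ state $\psi$ of $\O(X,\si)$ satisfies $1 = \sum_i \psi(S_i S_i^*) = d e^{-\be}$.
By \eqref{E: factor} the KMS$_{\log d}$ states correspond to the probability measures that are invariant under $\La = d^{-1} \La_\si$.
One exists by the Markov-Kakutani theorem.
If $\si_w$ is constant and $|w| = l \geq 1$, then $\La^l$ multiplies the oscillation of a real function by at most $1 - d^{-l}$.
Hence the oscillation of $\La^n f$ tends to $0$, and any two invariant probability measures agree on $f$.
\end{proof}

The following limits the places where a difference in K-theory can occur.

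\begin{proposition}\label{P: same K}
Let $(X,\si)$ and $(X,\rho)$ be pointwise conjugate surjective systems.
\begin{enumerate}
\item $K_j(\O(X,\si)) \otimes \bQ \cong K_j(\O(X,\rho)) \otimes \bQ$ for $j = 0,1$.
\item If $X$ is a polyhedron of dimension at most $2$, then there is a KK-equivalence between $\O(X,\si)$ and $\O(X,\rho)$ that preserves the class of the unit.
If in addition both algebras are simple and purely infinite, then they are $*$-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the conjugating homeomorphism is the identity.
A \v{C}ech cohomology class with coefficients in a countable group $G$ is represented by a map $f$ into a topological abelian group of type $K(G,q)$.
Since $\sum_i f \circ \si_i = \sum_i f \circ \rho_i$, we have $\sum_i \si_i^* = \sum_i \rho_i^*$ on $H^*(X;G)$.
Item (i) now follows from the Chern character and the six-term sequence.

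For $X$ as in (ii), and for $G = \bZ$ or $\bZ/n$, the Atiyah-Hirzebruch spectral sequence gives natural isomorphisms
\[
K^0(X;G) \cong H^0(X;G) \oplus H^2(X;G) \quad \text{and} \quad K^1(X;G) \cong H^1(X;G),
\]
where the splitting comes from $X \to \pi_0(X)$.
Put $\al_i(f) = f \circ \si_i$ and $\kappa_\si = 1 - \sum_i [\al_i] \in KK(C(X),C(X))$.
Then $\kappa_\si$ and $\kappa_\rho$ induce the same map on K-theory with all these coefficients.
As $K^*(X)$ is finitely generated, the universal multicoefficient theorem \cite{DadLor96} gives $\kappa_\si = \kappa_\rho$.

The extension $0 \to C(X) \otimes \K \to \T(X,\si) \to \O(X,\si) \to 0$ is semi-split by nuclearity, and $C(X) \to \T(X,\si)$ is a KK-equivalence \cite[Theorem 4.4]{Pim97}.
The identity $f = fP + \sum_i V_i \al_i(f) V_i^*$ shows that the inclusion of the ideal corresponds to $\kappa_\si$.
Hence $\kappa_\si$ and the unital inclusion $C(X) \to \O(X,\si)$ are consecutive arrows of an exact triangle in the triangulated category KK \cite{MeyNes06}.
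The same holds for $\rho$.
Since $\kappa_\si = \kappa_\rho$, there is a KK-equivalence between the Cuntz-Pimsner algebras that is compatible with the inclusions of $C(X)$.
The last assertion is the Kirchberg-Phillips theorem \cite{Phi00}.
\end{proof}

\section{An obstruction in K-theory}

\subsection{Signs of permutations}

Write $[4] = \{1,2,3,4\}$.
If $g,h \in \fS_4$ and $A \subseteq [4]$ satisfy $g(A) = h(A)$, then $g^{-1}h$ permutes $A$.
The parities of these permutations have no coherent lift to $\bZ/4$.

\begin{lemma}\label{L: signs}
There is no family of elements $\theta_A(g,h) \in \bZ/4$, defined whenever $g(A) = h(A)$, such that the following hold whenever their terms are defined:
\begin{enumerate}
\item $\theta_A(g,h) + \theta_A(h,k) = \theta_A(g,k)$;
\item $\theta_{A \cup A'}(g,h) = \theta_A(g,h) + \theta_{A'}(g,h)$ for disjoint $A$ and $A'$;
\item $\theta_A(g,h)$ is odd if and only if $g^{-1}h|_A$ is an odd permutation.
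\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such a family exists.
For every $A$ fix a representative $g_0$ in each class of the relation $g(A) = h(A)$, and put $\varphi_A(g) = \theta_A(g_0,g)$ on that class.
Then $\theta_A(g,h) = \varphi_A(h) - \varphi_A(g)$ by (i), and every $\varphi_{\{i\}}$ takes even values by (iii).
Let
\[
c_A(g) = \varphi_A(g) - \sum_{i \in A} \varphi_{\{i\}}(g).
\]
By (ii) this depends only on $g|_A$.
We write it as $c\binom{i\;i'}{j\;j'}$ when $A = \{i,i'\}$, $g(i) = j$ and $g(i') = j'$, and similarly when $A$ has three elements.

Let $A = \{i,i'\}$, let $i'' \notin A$, and let $h = g \circ (i \; i')$.
Then $c_A(g) - c_A(h)$ is odd by (iii).
Item (ii) for $A$ and $\{i''\}$ gives
\begin{equation}\label{E: swap}
c_A(g) - c_A(h) = c_{A \cup \{i''\}}(g) - c_{A \cup \{i''\}}(h).
\end{equation}
For $i \neq i'$ define
\[
t(i,i') = \sum_{(j,j') \in \{(1,2),(2,3),(3,1)\}} \Big( c\tbinom{i\;i'}{j\;j'} - c\tbinom{i\;\;i'}{j'\;j} \Big).
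\]
This is a sum of three odd elements, hence odd.
By \eqref{E: swap}, for each $i'' \notin \{i,i'\}$ we have
\[
t(i,i') = \sum_{\pi \in \fS_3} \sgn(\pi) \; c\begin{pmatrix} i & i' & i'' \\ \pi(1) & \pi(2) & \pi(3) \end{pmatrix}.
\]
The right side changes sign when $i'$ and $i''$ are interchanged, so $t(i,i') = -t(i,i'')$.
Therefore
\[
t(1,2) = -t(1,3) = t(1,4) = -t(1,2),
\]
which is impossible for an odd element of $\bZ/4$.
\end{proof}

\subsection{A second Chern class}\label{Ss: chern}

Let $\De$ be the $2$-skeleton of the simplex with vertex set $\fS_4$.
Its points are probability vectors $t = (t_g)_{g \in \fS_4}$ with at most three non-zero entries.
The \emph{blocks} of a closed simplex $\tau$ of $\De$ are the orbits in $[4]$ of the group generated by the $g^{-1}h$, for vertices $g,h$ of $\tau$.
Thus $A$ is a union of blocks of $\tau$ if and only if $g(A)$ is the same for all vertices $g$ of $\tau$.

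For a polyhedron $Z$ let $Z_\tau$ be the set of $y \in Z^4$ whose coordinates are constant on each block of $\tau$.
It is a product of copies of $Z$, one for each block, and $Z_\tau \subseteq Z_{\tau'}$ when $\tau'$ is a face of $\tau$.
Define the polyhedron
\[
W(Z) = \bigcup_\tau \tau \times Z_\tau \subseteq \De \times Z^4
\]
and the maps $a_i, b_i \colon W(Z) \to Z$, for $i \in [4]$, by
\[
a_i(t,y) = y_i \quad \text{and} \quad b_i(t,y) = y_{g^{-1}(i)} \text{ for any } g \text{ with } t_g > 0.
\]
The choice of $g$ is immaterial, as $g^{-1}(i)$ and $h^{-1}(i)$ lie in one orbit of $g^{-1}h$.
We have
\begin{equation}\label{E: local}
b_{g(i)} = a_i \text{ for all } i \in [4] \quad \text{on the open set } \{t_g > 0\}.
\end{equation}
These sets cover $W(Z)$, so in particular the $b_i$ are continuous.

Let $M$ be the Moore space obtained from the closed unit disc by identifying the boundary points that have the same fourth power.
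Then $H_1(M) = \bZ/4$, $H_2(M) = 0$, and $\wt{K}^0(M) \cong H^2(M) = \bZ/4$.
Fix a line bundle $L$ on $M$ such that $c_1(L)$ is a generator.
From now on we write $W = W(M)$.
This is a connected polyhedron.

\begin{proposition}\label{P: chern}
The class $\de = \sum_{i=1}^4 [a_i^* L] - \sum_{i=1}^4 [b_i^* L] \in K^0(W)$ satisfies $c_2(\de) \neq 0$ in $H^4(W)$.
\end{proposition}

\begin{proof}
We assume that $c_2(\de) = 0$ and construct a family as in Lemma \ref{L: signs}.
Realize $Z = \RP$ as the disc with antipodal boundary points identified, and let $q \colon Z \to M$ be the quotient map.
It has degree two on the $1$-cell and degree one on the $2$-cell.
Hence $q_*$ sends the generator of $H_1(Z)$ to $2 \in \bZ/4$, and $c_1(q^*L)$ generates $H^2(Z) = \bZ/2$.
Let $W' = W(Z)$ and let $F \colon W' \to W$ be the map induced by $q$.
Write $W_k$ and $W_k'$ for the parts of $W$ and $W'$ that lie over the $k$-skeleton of $\De$.

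Let $U_g$ be the permutation matrix with $U_g e_i = e_{g(i)}$.
By \eqref{E: local} it defines an isomorphism from $E = \bigoplus_i a_i^* L$ onto $E' = \bigoplus_i b_i^* L$ over $\{g\} \times M^4$.
We obtain a lift $\de_0 \in K^0(W,W_0)$ of $\de$.

\smallskip
\noindent {\bf Claim 1.} We have $c_2(F^*\de_0) = 0$ in $H^4(W',W_0')$.

\smallskip
\noindent {\bf Proof of Claim 1.}
Since $c_2(\de) = 0$, the class $c_2(\de_0)$ is the coboundary of an element of $H^3(W_0)$.
As $W_0 = \fS_4 \times M^4$, it is enough to show that $H^3(M^4) \to H^3(Z^4)$ is zero.
Both spaces have finite reduced homology, so for them $H^3 = \operatorname{Ext}(H_2,\bZ)$ naturally.
By the K\"unneth formula $H_2(Z^4)$ is generated by cross products of two one-dimensional classes.
Such a product is sent to an element of the form $2\gamma \times 2\gamma' = (4\gamma) \times \gamma' = 0$.
Thus the map on $H_2$ vanishes, and the claim follows.

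\smallskip
For every edge $e = [g,h]$ of $\De$ choose a path $u_{g,h}$ of unitary matrices from $U_g$ to $U_h$, parametrized by $e$, that carries $\bC^I$ onto $\bC^{g(I)}$ for each block $I$ of $e$.
This is possible because unitary groups are connected.
Let $u_{h,g}$ be the reverse path.
When $g(A) = h(A)$, let $\pi \omega_A(g,h)$ be the total change along the path of the argument of the determinant of $u_{g,h} \colon \bC^A \to \bC^{g(A)}$.
At the endpoints this determinant is $\pm 1$.
Hence $\omega_A(g,h)$ is an integer with the parity of $g^{-1}h|_A$.
It is antisymmetric in $g,h$ and additive in $A$.
For a triangle $\tau = [g,h,k]$ and a block $I$ of $\tau$ we have
\begin{equation}\label{E: winding}
\omega_I(g,h) + \omega_I(h,k) + \omega_I(k,g) = 2 n_I(\tau),
\end{equation}
where $n_I(\tau)$ is the winding number of the determinant around $\partial\tau$.

For a block $I$ of any simplex $\tau$, let $L_I$ be the pullback of $q^*L$ by the corresponding coordinate of $Z_\tau$, and put $x_I = c_1(L_I)$.
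The $x_I$ form a basis of $H^2(Z_\tau) = \operatorname{Ext}(H_1(Z_\tau),\bZ)$ over $\bZ/2$.
For any vertex $g$ of $\tau$ we have
\[
F^*E = \bigoplus_I L_I \otimes \bC^I \quad \text{and} \quad F^*E' = \bigoplus_I L_I \otimes \bC^{g(I)} \quad \text{over } \tau \times Z_\tau.
\]
Therefore the paths $u_{g,h}$ extend the isomorphism $F^*E \to F^*E'$ from $W_0'$ to $W_1'$.
This gives a lift $\de_1 \in K^0(W',W_1')$ of $F^*\de_0$.
By excision
\[
H^4(W',W_1') = \bigoplus_{\dim \tau = 2} H^2(Z_\tau)
\quad \text{and} \quad
H^3(W_1',W_0') = \bigoplus_{\dim e = 1} H^2(Z_e).
\]
These groups have exponent two, so we may ignore orientations in them.

\smallskip
\noindent {\bf Claim 2.} The component of $c_2(\de_1)$ at a triangle $\tau$ is $\sum_I n_I(\tau) x_I$.

\smallskip
\noindent {\bf Proof of Claim 2.}
The restriction of $\de_1$ to $(\tau,\partial\tau) \times Z_\tau$ is the sum of external products $\sum_I n_I(\tau) \, \eta \times [L_I]$, where $\eta$ is a generator of $K^0(\tau,\partial\tau) = \wt{K}^0(S^2)$.
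Write $\eta = [H] - 1$ for a line bundle $H$ on $S^2$, and put $z = c_1(H)$.
We may compute in $H^*(S^2 \times Z_\tau)$, which contains the relative cohomology.
There the total Chern class of $\eta \times [L_I]$ is
\[
(1 + z + x_I)(1 + x_I)^{-1} = 1 + z - z x_I + \cdots .
\]
Since $z^2 = 0$, the class $c_2$ is additive on these elements, which proves the claim.

\smallskip
By Claim 1 the class $c_2(\de_1)$ vanishes in $H^4(W',W_0')$.
So it is the coboundary of some $(m_e)_e \in H^3(W_1',W_0')$ in the sequence of the triple.
Restricting this relation to $\tau \times Z_\tau$ and using Claim 2 we get
\begin{equation}\label{E: cobound}
\sum_{e \subset \tau} m_e|_{Z_\tau} = \sum_I n_I(\tau) x_I \quad \text{for every triangle } \tau.
\end{equation}
When $A$ is a union of blocks of $e$, let $m_A(e) \in \bZ/2$ be the sum of the coefficients in $m_e$ of the $x_I$ with $I \subseteq A$.
Restriction from $Z_e$ to $Z_\tau$ sends $x_I$ to $x_{I'}$, where $I'$ is the block of $\tau$ that contains $I$.
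Thus, if $A$ is a union of blocks of $\tau$, then \eqref{E: cobound} gives
\begin{equation}\label{E: mod 2}
\sum_{e \subset \tau} m_A(e) \equiv \sum_{I \subseteq A} n_I(\tau) \pmod 2.
\end{equation}
Define $\theta_A(g,g) = 0$, and for $g \neq h$ with $g(A) = h(A)$ define
\[
\theta_A(g,h) = \omega_A(g,h) + 2 m_A([g,h]) \in \bZ/4.
\]
This family is antisymmetric in $g,h$ and satisfies items (ii) and (iii) of Lemma \ref{L: signs}.
Item (i) follows from \eqref{E: winding} and \eqref{E: mod 2} when $g,h,k$ are distinct, and from antisymmetry otherwise.
This contradicts Lemma \ref{L: signs}.
\end{proof}

Finite coefficients allow us to drop one dimension.
Fix a point $* \in M$.
As the base point of $W$ take $(\id, (*,*,*,*))$, where $\id$ is the vertex of $\De$ given by the identity permutation.
All the $a_i$ and $b_i$ send it to $*$.
Triangulate $W$ so that the base point is a vertex, and write $W^{(k)}$ for the $k$-skeleton.

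\begin{corollary}\label{C: class}
There is a $\zeta \in K^1(M;\bZ/4)$ such that $\sum_{i=1}^4 a_i^* \zeta - \sum_{i=1}^4 b_i^* \zeta$ has non-zero restriction to $W^{(3)}$.
\end{corollary}

\begin{proof}
By \eqref{E: kunneth} we may choose $\zeta$ with Bockstein image $[L] - 1$.
Then the class $\sum_i a_i^* \zeta - \sum_i b_i^* \zeta$ has Bockstein image $\de$.
Since $H^4(W) \to H^4(W^{(4)})$ is injective, Proposition \ref{P: chern} shows that this class is non-zero on $W^{(4)}$.
The quotient $W^{(4)}/W^{(3)}$ is a wedge of $4$-spheres, so $K^1(W^{(4)},W^{(3)};\bZ/4) = 0$.
Hence restriction from $W^{(4)}$ to $W^{(3)}$ is injective on $K^1(\,\cdot\,;\bZ/4)$.
\end{proof}

\section{Applications}

\subsection{The isomorphism problem}

By Proposition \ref{P: same K}, the K-groups cannot distinguish surjective examples on a two-dimensional polyhedron.
Instead we arrange that the center of the algebra remembers $\De$.
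A Morita equivalence can then be pulled back to $W$, where Corollary \ref{C: class} applies.

\begin{theorem}\label{T: dim 2}
For every $d \geq 4$ there are piecewise conjugate systems $(X,\si)$ and $(X,\rho)$ of multiplicity $d$ on a two-dimensional polyhedron such that $\O(X,\si)$ is not Morita equivalent to $\O(X,\rho)$, and $\T(X,\si)$ is not Morita equivalent to $\T(X,\rho)$.
\end{theorem}

\begin{proof}
Number the vertices of $\De$ from $1$ to $24$.
Let $B$ be obtained from $\De$ by attaching $k+1$ arcs to the $k$-th vertex, each by one endpoint.
We extend the functions $t_g$ to $B$ so that they are constant on the arcs.

\smallskip
\noindent {\bf Claim 1.} A homeomorphism of $B$ maps every simplex of $\De$ onto itself.

\smallskip
\noindent {\bf Proof of Claim 1.}
Removing the $k$-th vertex leaves $k+2$ components, and removing a point that is not a vertex of $\De$ leaves at most two.
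So all vertices of $\De$ are fixed.
Every edge lies in $22$ triangles, and therefore the points with a neighborhood homeomorphic to $\bR^2$ are exactly the interior points of the triangles.
Hence the triangles are permuted.
Each is determined by its vertices, so each is preserved.
Finally, every simplex is an intersection of triangles, and the claim follows.

\smallskip
For $t \in B$ let $\tau(t)$ be the simplex spanned by the $g$ with $t_g \geq 1/4$.
Let $Y$ be the quotient of $B \times [4]$ in which $(t,i)$ is identified with $(t,i')$ when $i$ and $i'$ lie in one block of $\tau(t)$ (compare \cite{Bil25}).
It consists of four copies of $B$ glued along closed subpolyhedra, so it is a two-dimensional polyhedron.
Define $\wt{a}_i, \wt{b}_i \colon B \to Y$ by
\[
\wt{a}_i(t) = [t,i] \quad \text{and} \quad \wt{b}_i(t) = [t, g^{-1}(i)] \text{ for any vertex } g \text{ of } \tau(t).
\]
Then $\wt{b}_{g(i)} = \wt{a}_i$ on the open set $\{t_g > 1/4\}$.
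These sets cover $B$, because some $t_g$ is at least $1/3$.

Let $X$ be the disjoint union of $Y$ and six copies $N, R, D_1, D_2, Q_1, Q_2$ of $B$, and let $p \colon X \to B$ be the natural projection.
We define $\si$ by the following table, where $k = 1,2$.
An entry that names a copy of $B$ stands for the map $p$ with values in that copy.
\[
\begin{array}{c|ccccc}
 & \si_1 & \si_2 & \si_3 & \si_4 & \si_i \ (i \geq 5) \\ \hline
N & \id & \id & \id & \id & \id \\
Y & \id & N & N & N & N \\
R & \id & N & N & N & N \\
D_k & \id & Q_k & R & N & N \\
Q_k & \wt{a}_1 & \wt{a}_2 & \wt{a}_3 & \wt{a}_4 & N
\end{array}
\]
The system $\rho$ is the same, except that $\rho_i = \wt{b}_i$ on $Q_2$ for $i \in [4]$.
The two systems are piecewise conjugate, and $p \si_i = p \rho_i = p$.
In both systems every point is either fixed by the first map or is the image of such a point under the second map.
Hence both have property (R).
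By Proposition \ref{P: toeplitz} it suffices to treat the Cuntz-Pimsner algebras.

\smallskip
\noindent {\bf Claim 2.} The centers of $\O(X,\si)$ and $\O(X,\rho)$ both equal $\{f \circ p \mid f \in C(B)\}$.

\smallskip
\noindent {\bf Proof of Claim 2.}
These functions are central because $p \si_i = p$.
Conversely let $z \in \O(X,\si)$ be central.
By \eqref{E: univ} we have $\O(X,\si)/\I_N \cong C(B) \otimes \O_d$, whose center is $C(B)$.
After subtracting some $f \circ p$ we may assume that $z \in \I_N$.

Let $f \in C(X)$ vanish on $N$.
Since $\si_4^2(X) \subseteq N$, for $l \geq 2$ we have
\[
(S_4^*)^l f = (f \circ \si_4^l) (S_4^*)^l = 0.
\]
Thus $(S_4^*)^m S_\mu f S_\nu^* = 0$ for $m \geq |\mu| + 2$.
It follows that $(S_4^*)^m a S_4^m \to 0$ for every $a \in \I_N$.
But $(S_4^*)^m z S_4^m = z$, so $z = 0$.
The argument for $\rho$ is identical, and the claim is proved.

\smallskip
Suppose that $\Phi \colon \O(X,\si) \otimes \K \to \O(X,\rho) \otimes \K$ is a $*$-isomorphism.
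By Claim 2 the centers of both multiplier algebras are $C(B)$, and $\Phi$ acts on them through a homeomorphism $\phi$ of $B$.
By Claim 1 the homeomorphism $\phi \times \id$ of $B \times M^4$ maps $W$ onto itself.
Hence $\Phi \otimes \id_{C(M^4)}$ matches the ideals generated by the central multipliers in $C_0((B \times M^4) \setminus W)$.
Put
\[
X_W = \{(x,y) \in X \times M^4 \mid (p(x),y) \in W\}.
\]
Both $\si \times \id$ and $\rho \times \id$ restrict to surjective systems on $X_W$.
Passing to the quotients and using \eqref{E: univ} we obtain
\begin{equation}\label{E: pullback}
\O(X_W, \si \times \id) \otimes \K \cong \O(X_W, \rho \times \id) \otimes \K.
\end{equation}

The space $X_W$ is the disjoint union of six copies of $W$ and of the part $Y_W$ over $Y$.
The latter consists of four copies of $W$ glued along subpolyhedra, so $X_W$ is a polyhedron.
Define $s, r \colon K^*(Y_W;\bZ/4) \to K^*(W;\bZ/4)$ by
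\[
s = \sum_{i=1}^4 (\wt{a}_i \times \id)^* \quad \text{and} \quad r = \sum_{i=1}^4 (\wt{b}_i \times \id)^*.
\]
If $(t,y) \in W$ then $y$ is constant on the blocks of $\tau(t)$.
So $\ev([t,i],y) = y_i$ defines a continuous map $\ev \colon Y_W \to M$.
It satisfies $\ev \circ (\wt{a}_i \times \id) = a_i$ and $\ev \circ (\wt{b}_i \times \id) = b_i$.
Corollary \ref{C: class} gives $s(\ev^*\zeta) \neq r(\ev^*\zeta)$, and thus $s \neq r$.

Write a class $\xi \in K^*(X_W;\bZ/4)$ in terms of its restrictions $\xi_N, \xi_Y, \xi_R, \xi_{D_k}, \xi_{Q_k}$ to the seven parts.
By the table, $\xi$ lies in $\Fix(X_W, \si \times \id)$ if and only if $(d-1)\xi_N = 0$ and
\begin{equation}\label{E: system}
\xi_{Q_k} + \xi_R + (d-3)\xi_N = 0, \qquad \xi_{Q_k} = s(\xi_Y) + (d-4)\xi_N \qquad (k = 1,2).
\end{equation}
For $\rho \times \id$ the only change is that $r$ replaces $s$ when $k = 2$.
In either case the equations on the left force $\xi_{Q_1} = \xi_{Q_2}$.
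Therefore
\[
\Fix(X_W, \rho \times \id) = \{ \xi \in \Fix(X_W, \si \times \id) \mid s(\xi_Y) = r(\xi_Y) \}.
\]
Every $\xi_Y$ occurs in a solution of \eqref{E: system}: take $\xi_N = \xi_{D_k} = 0$ and $\xi_{Q_k} = -\xi_R = s(\xi_Y)$.
As $s \neq r$, the group $\Fix(X_W, \rho \times \id)$ is a proper subgroup of the finite group $\Fix(X_W, \si \times \id)$.
By Proposition \ref{P: count} this contradicts \eqref{E: pullback}.
\end{proof}

\begin{corollary}\label{C: range}
For integers $d \geq 1$ and $n \geq 0$ the following are equivalent:
\begin{enumerate}
\item $d \leq 3$ or $n \leq 1$;
\item piecewise conjugate systems of multiplicity $d$ on spaces of dimension at most $n$ always have $*$-isomorphic Toeplitz-Pimsner algebras;
\item such systems always have $*$-isomorphic Cuntz-Pimsner algebras.
\end{enumerate}
The same holds with Morita equivalence in place of $*$-isomorphism.
\end{corollary}

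\begin{proof}
Under (i), piecewise conjugate systems have completely isometrically isomorphic tensor algebras by the theorem of Davidson and Katsoulis \cite[Chapter 3]{DavKat11}.
Classical systems with isometrically isomorphic tensor algebras are unitarily equivalent \cite[Theorem 5.2]{KakKat14}.
This gives (ii) and (iii).
If (i) fails then Theorem \ref{T: dim 2} applies.
\end{proof}

\subsection{Simple Cuntz-Pimsner algebras}

The algebras of Theorem \ref{T: dim 2} were distinguished with the help of their centers.
With one more dimension the difference appears in the K-groups, and it persists for simple algebras.

\begin{theorem}\label{T: dim 3}
For every $d \geq 4$ there are piecewise conjugate systems $(X,\si)$ and $(X,\rho)$ of multiplicity $d$ on a connected three-dimensional polyhedron such that:
\begin{enumerate}
\item $\O(X,\si)$ and $\O(X,\rho)$ are unital Kirchberg algebras that satisfy the UCT;
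\item each has exactly one KMS state, and the two states take the same value on every monomial $S_\mu f S_\nu^*$;
\item $K_*(\O(X,\si)) \not\cong K_*(\O(X,\rho))$ as graded groups;
\item $\T(X,\si)$ and $\T(X,\rho)$ are not Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be a copy of $M$, and let $R, D_1, D_2, Q_1, Q_2$ be copies of $W^{(3)}$.
Form $X$ by attaching these six spaces by their base points to the interval $[0,3]$.
We attach $Y$, $D_1$ and $D_2$ at $0$, the space $R$ at $1$, and $Q_1$ and $Q_2$ at $3$.
Then $X$ is a connected three-dimensional polyhedron.
By the Hahn-Mazurkiewicz theorem there is a continuous surjection $\la \colon [1,2] \to X$ with $\la(1) = 0$.

We define $\si$ by the next table.
A number stands for the constant map onto that point of $[0,3]$, and the name of a copy of $W^{(3)}$ stands for the identification with that copy.
\[
\begin{array}{c|ccccc}
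 & \si_1 & \si_2 & \si_3 & \si_4 & \si_i \ (i \geq 5) \\ \hline
Y & \id & 3 & 1 & 0 & 0 \\
D_k & \id & Q_k & R & 0 & 0 \\
R & \id & 3/2 & 0 & 0 & 0 \\
x \in [1,2] & (x+1)/2 & (x+2)/2 & \la(x) & 0 & 0 \\
Q_k & a_1 & a_2 & a_3 & a_4 & 0
\end{array}
\]
The rows agree at the attaching points.
On $[0,1]$ and $[2,3]$ put $\si_i = 0$ for $i \geq 4$, and let $\si_1, \si_2, \si_3$ be any paths in $X$ that join the values already prescribed at the endpoints.

The system $\rho$ is the same, except that $\rho_i = b_i$ on $Q_2$ for $i \in [4]$.
By \eqref{E: local} the two systems coincide off the closed subset $\{t_{\id} = 0\}$ of $Q_2$.
For $g \neq \id$ the subset $\{t_g > 0\}$ of $Q_2$ misses the base point, so it is open in $X$, and on it the systems differ by the permutation $g$.
Hence they are piecewise conjugate.

We have $\si_4(X) \subseteq Y$ and $\si_4(Y) = \{0\}$.
So $\si_3 \si_4^2$ is the constant map with value $1$.
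The words in $\si_1$ and $\si_2$ carry $1$ to all dyadic rationals of $[1,2)$, and $\si_3$ maps these onto a dense subset of $X$.
Thus Proposition \ref{P: simple} applies to $\si$, and in the same way to $\rho$.
Together with Theorem \ref{T: KMS} this proves (i) and (ii).

Since $X$ is connected, $K^*(X;\bZ/4)$ is the direct sum of the group of a point and the reduced group, and all self-maps of $X$ respect this decomposition.
On the first summand both $\sum_i \si_i^*$ and $\sum_i \rho_i^*$ are multiplication by $d$.
Restriction identifies the second summand with the direct sum of the reduced groups of the six attached spaces.
Constant maps induce zero on reduced groups.
Therefore a reduced class is fixed by $\sum_i \si_i^*$ if and only if it satisfies \eqref{E: system} with $\xi_N = 0$ and $s = \sum_{i=1}^4 a_i^*$.
For $\rho$ we replace $s$ by $r = \sum_{i=1}^4 b_i^*$ when $k = 2$.

The class $\zeta$ of Corollary \ref{C: class} has odd degree, so it is reduced, and $s(\zeta) \neq r(\zeta)$.
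The argument that follows \eqref{E: system} now shows that $\Fix(X,\rho)$ is a proper subgroup of $\Fix(X,\si)$.
Proposition \ref{P: count} gives (iii), and then Proposition \ref{P: toeplitz} gives (iv).
\end{proof}

\begin{remark}
One piecewise conjugacy class can give arbitrarily many Kirchberg algebras.
Attach $m$ sets of the six spaces to the interval, and use the table on each set.
For $0 \leq j \leq m$ let $\rho^{(j)}$ use the $b_i$ in place of the $a_i$ on the first $j$ copies of $Q_2$.
The equations for different sets are independent, so the groups $\Fix(X,\rho^{(j)})$ strictly decrease with $j$.
Hence the $m+1$ algebras $\O(X,\rho^{(j)})$ have pairwise non-isomorphic K-theory.
\end{remark}

\begin{remark}
The multiplicity in Theorem \ref{T: dim 3} is optimal by Corollary \ref{C: range}.
The dimension is optimal among polyhedra by Proposition \ref{P: same K}, since a system with simple $\O(X,\si)$ is surjective.
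Indeed, if $x \notin \bigcup_i \si_i(X)$ then the representation $\pi_x$ of Proposition \ref{P: toeplitz} factors through $\O(X,\si)$, and its image contains $\K$ as a proper ideal.
We do not know whether simple examples exist on two-dimensional spaces that are not polyhedra.
\end{remark}

\end{document}
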